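\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qMax}{\texttt{qMax}}
\newcommand{\qSample}{\texttt{qSample}}
\newcommand{\Chain}{\texttt{Chain}}
\newcommand{\Bridge}{\texttt{Bridge}}

\title{Sublinear Quantum Convex Hulls without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fukuzawa, Goodrich, and Irani that the convex hull of $n$ sorted points in the plane can be constructed in $\tilde O(\sqrt{nh})$ quantum time, with high probability, where $h$ is the number of hull vertices. Each hull edge is found by a single loop: draw a tangent from the current point, move to a random point above that tangent, and repeat. The only cited tools are quantum search and quantum maximum finding. We also recover the corresponding theorem for maxima sets.
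\end{abstract}

\section{Introduction}

The \emph{convex hull} of a set $S$ of $n$ points in the plane consists of an upper and a lower polygonal chain. The classical ``marriage-before-conquest'' method of Kirkpatrick and Seidel~\cite{KS86} builds the upper chain in three steps:
\begin{enumerate}
\item Split the points in half by a vertical line.
\item Find the \emph{bridge}, the edge of the chain that crosses this line.
\item Recurse to the left of the bridge and to the right of it.
\end{enumerate}
This takes $O(n\log h)$ time for a hull with $h$ vertices.

Fukuzawa, Goodrich, and Irani~\cite{FGI} proved that a quantum computer needs only $\tilde O(\sqrt{nh})$ time when $S$ is lexicographically sorted.\footnote{The notation $\tilde O$ hides factors polylogarithmic in $n$.} Their algorithm guesses $h$ by doubling, cuts the input into $h$ blocks, joins the blocks by a Graham scan over bridges, and completes each block by a quantum Jarvis march. It finds bridges through point-line duality and the quantum linear programming algorithm of Sadakane, Sugawara, and Tokuyama~\cite{SST}. Our aim is a proof that needs none of these components.

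\bigskip\noindent
\textbf{Additional Related Work.}\quad
Das, Sun, and Varela~\cite{DSV} and Elbassioni and Ray~\cite{ER} recently extended the $\tilde O(\sqrt{nh})$ query bound to unsorted points, the latter with a matching bound on gates. Both use the Kirkpatrick--Seidel recursion and batch the searches on each level. Sorted input makes the batching unnecessary, but their bridge procedures, both adapted from~\cite{SST}, would remain. These have two nested randomized loops, each with its own progress argument. The inner loop narrows an interval of slopes through a reference point, and the outer loop changes the reference point and accumulates rules for discarding points.\footnote{Das et al.\ also list a parallel algorithm for sorted input with the same total query bound (their reference 14). We know it only at second hand and omit it from the comparison.}

The ideas in our bridge procedure have close precedents. Moving repeatedly to a random better candidate is the method of D\"urr and H{\o}yer~\cite{DH}. Testing candidates cheaply and evaluating only the improving ones is the principle of Chan's randomized optimization technique~\cite{Chan}. Goodrich and Kitagawa~\cite{GK}, adapting Seidel's linear programming algorithm, find a bridge classically by inserting all points in random order and drawing a new tangent whenever a point lies above the current line. G\"artner et al.~\cite{GSTVW} study the process in which a random point beyond the current line replaces one endpoint while the other stays fixed. They prove a tight $O(\log^2 n)$ bound on its expected length.

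\bigskip\noindent
\textbf{Our Results.}\quad
We prove the theorem of~\cite{FGI} for arbitrary sorted point sets, with $h$ unknown and with collinear points and equal $x$-coordinates allowed. The simplification comes from one observation (Lemma~\ref{lem:order}). Rank the points left of the dividing line by the height at which their tangents to the right half cross that line. Then, apart from ties, the points that outrank $p$ are exactly those above the tangent from $p$. Finding a bridge is therefore just finding the maximum of a total order, and the three steps above can be used unchanged. Table~\ref{tab:survey} compares the proofs.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|p{4.4cm}|p{5.1cm}|}
\hline
 & \textbf{Input} & \textbf{Outer algorithm} & \textbf{Bridge finding}\\\hline
\cite{FGI} & Sorted & Doubling, blocks, Graham scan, Jarvis march & Duality and the linear programming algorithm of~\cite{SST}\\\hline
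\cite{DSV,ER} & Unsorted & Batched recursion with random cuts & Two nested loops, slope intervals, pruning rules\\\hline
\textbf{Here} & Sorted & Recursion at the middle index & One loop with two searches\\\hline
\end{tabular}
\caption{Components of proofs of the $\tilde O(\sqrt{nh})$ bound for convex hulls.}
\label{tab:survey}
\end{table}

\section{Preliminaries}

The input is a lexicographically sorted list $S=[p_0,\dots,p_{n-1}]$ of $n\ge2$ distinct points $p_i=(x_i,y_i)$. As in~\cite{FGI}, it is accessed through a unitary that maps $|i\rangle|0\rangle$ to $|i\rangle|p_i\rangle$. We charge unit time for a query, a comparison of coordinates, an orientation test on three points, or a basic operation on an index register. Counting gates instead multiplies our bounds by a polynomial in $\log n$ and the bit length of a point. We write $[a,b]$ for the range of indices $\{a,\dots,b\}$. \emph{With high probability} means with probability at least $1-n^{-c}$, for any constant $c>0$ fixed in advance.

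\bigskip\noindent
\textbf{Quantum Subroutines.}\quad
We use two standard forms of Grover search.

\begin{theorem}[Quantum search~\cite{BBHT} and maximum finding~\cite{DH}]\label{thm:tools}
Let $I$ be a range of $k$ indices and let $0<\delta<1/2$. Given a predicate or a total order on $I$ that can be evaluated in constant time, each of the following can be done in $O(\sqrt k\log(1/\delta))$ time with error probability at most $\delta$.
\begin{itemize}
\item \qSample: return an index satisfying the predicate, or null if there is none. Conditioned on no error, the returned index is uniform among those satisfying the predicate.
\item \qMax: return the maximum index under the order.
\end{itemize}
\end{theorem}

The dependence on $\delta$ comes from repeating the constant-error algorithms and keeping the first verified answer or the best answer, respectively. The sample is uniform because Grover iterations give all marked indices the same amplitude. Everything outside these two subroutines is classical.

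\bigskip\noindent
\textbf{The Recursion.}\quad
In both of our problems we must list an unknown set $V$ of indices. For $a,b\in V$ and $a\le m<b$, suppose that $\Bridge(a,m,b)$ returns the pair $(u,v)$ of consecutive elements of $V$ with $u\le m<v$. Necessarily $u\in[a,m]$ and $v\in[m+1,b]$. We call $b-a$ the \emph{length} of the call; each of these two ranges has at most $b-a$ indices. Algorithm~\ref{alg:chain} is the recursion of Kirkpatrick and Seidel in this notation.

\begin{algorithm}[htb]
\caption{$\Chain(a,b)$}\label{alg:chain}
\begin{algorithmic}[1]
\Require $a,b\in V$ and $a\le b$.
\State \textbf{if} $a=b$ \textbf{then} output $a$ and \textbf{return}
\State $(u,v)\gets\Bridge(a,\lfloor(a+b)/2\rfloor,b)$
\State $\Chain(a,u)$; $\Chain(v,b)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:chain}
If $1\le|V|\le h$, then $\Chain(\min V,\max V)$ lists $V$ in increasing order using $|V|-1$ calls to \Bridge. The square roots of the lengths of these calls sum to $O(\sqrt{nh})$.
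\end{lemma}

\begin{proof}
The first claim follows by induction, because $V\cap[a,b]$ is the disjoint union of $V\cap[a,u]$ and $V\cap[v,b]$. Both $u-a$ and $b-v$ are at most $(b-a)/2$, so a call at depth $d$ has length at most $n/2^d$. Number the calls in order of depth. If the $k$-th has depth $d$, then $k<2^{d+1}$, so its length is at most $2n/k$. Finally, $\sum_{k=1}^{h}\sqrt{2n/k}\le2\sqrt{2nh}$.
\end{proof}

\section{Quantum Maxima Sets}

We first illustrate the recursion on maxima sets. This section is not needed for convex hulls. A point \emph{dominates} another if it is strictly larger in both coordinates, and the \emph{maxima set} of $S$ consists of its undominated points.

\begin{theorem}
With high probability, a quantum algorithm lists the $h$ maxima of $n$ lexicographically sorted planar points in $\tilde O(\sqrt{nh})$ time, without knowing $h$.
\end{theorem}

\begin{proof}
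Re-index the points by reversing each run of equal $x$-coordinates. An access now costs $O(\log n)$ time, since two binary searches locate the run containing a given index. In the new order, $p_j$ dominates $p_i$ exactly when $j>i$ and $y_j>y_i$. Let $V$ be the set of indices of maxima. Then $\max V=n-1$, and $\min V$ is the first index of greatest height, which one \qMax\ finds.

To implement $\Bridge(a,m,b)$, use one \qMax\ to find the first index $v$ of greatest height in $[m+1,b]$. Use another to find the last $u\in[a,m]$ with $y_u\ge y_v$, which exists because $a\in V$. Since $y_v\ge y_b$ and $b\in V$, no point after $p_v$ is higher than $p_v$. Every point strictly between $p_u$ and $p_v$ in the list is lower than $p_v$. Thus $u$ and $v$ are consecutive elements of $V$.

There are fewer than $2n$ searches, so $\delta=n^{-c-1}/2$ suffices for a union bound. Theorem~\ref{thm:tools} and Lemma~\ref{lem:chain} give the running time.
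\end{proof}

\section{Quantum Convex Hulls}

Now let $V$ be the set of indices of the vertices of the upper hull. A point in the interior of an edge is not a vertex. We assume for the moment that $x_0<\dots<x_{n-1}$, and remove this assumption in the proof of Theorem~\ref{thm:main}. Then $\min V=0$ and $\max V=n-1$, so we only have to implement \Bridge.

Fix $a\le m<b$ with $a,b\in V$. For $u\in[a,m]$, let $t(u)$ be the index $j\in[m+1,b]$ that maximizes the slope of $p_up_j$, taking the largest $j$ in case of a tie. The \emph{tangent} $\ell_u$ is the line through $p_u$ and $p_{t(u)}$. An index $i\in[a,m]$ \emph{beats} $u$ if $p_i$ is strictly above $\ell_u$, or if $p_i$ is on $\ell_u$ and $i<u$. Once $t(u)$ is known, this can be tested in constant time. Algorithm~\ref{alg:bridge} moves to a random index that beats the current one for as long as it can.

\begin{algorithm}[htb]
\caption{$\Bridge(a,m,b)$}\label{alg:bridge}
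\begin{algorithmic}[1]
\State $u\gets a$
\Loop
\State Find $v=t(u)$ by \qMax\ on $[m+1,b]$.
\State Find a random index $i$ that beats $u$ by \qSample\ on $[a,m]$.
\State \textbf{if} $i$ is null \textbf{then return} $(u,v)$ \textbf{else} $u\gets i$
\EndLoop
\end{algorithmic}
\end{algorithm}

For the analysis, draw a vertical line $L$ strictly between $p_m$ and $p_{m+1}$, and let $H(u)$ be the height at which $\ell_u$ crosses $L$. See Figure~\ref{fig:order}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (4,0) -- (4,3.2) node[above,black] {$L$};
\draw[thick] (0.2,0.76) -- (8,3.1) node[right] {$\ell_u$};
\draw[dashed] (2,2.4) -- (7.4,2.7);
\draw[dashed] (2.6,0.4) -- (4.8,1.85);
\foreach \x/\y in {1/1,2/2.4,2.6/0.4,0.5/0.2,4.8/1.85,6/2.5,7.4/2.7,5.7/0.8,6.9/1.4}
  \fill (\x,\y) circle (1.6pt);
\foreach \y in {1.323,1.9,2.511}
  \draw[fill=white] (4,\y) circle (1.6pt);
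\node[above] at (1,1) {$p_u$};
\node[above] at (2,2.4) {$p_i$};
\node[left] at (2.6,0.4) {$p_k$};
\node[below right] at (6,2.5) {$p_{t(u)}$};
\node[above left] at (4,2.511) {\small $H(i)$};
\node[above left] at (4,1.83) {\small $H(u)$};
\node[below right] at (4,1.323) {\small $H(k)$};
\end{tikzpicture}
\caption{The tangent from a point above $\ell_u$ crosses $L$ above $\ell_u$, and the tangent from a point below $\ell_u$ crosses $L$ below it.}
\label{fig:order}
\end{figure}

\begin{lemma}\label{lem:order}
For $i,u\in[a,m]$, the index $i$ beats $u$ if and only if $(H(i),-i)$ is lexicographically larger than $(H(u),-u)$. In particular, ``beats'' is a strict total order on $[a,m]$.
\end{lemma}

\begin{proof}
Among the segments $p_ip_j$ with $j\in[m+1,b]$, a steepest one crosses $L$ highest, so $H(i)$ is the greatest of their crossing heights. Each such $p_j$ is on or below $\ell_u$, and $p_{t(u)}$ is on $\ell_u$.
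\begin{itemize}
\item If $p_i$ is above $\ell_u$, then $p_ip_{t(u)}$ crosses $L$ above $\ell_u$, so $H(i)>H(u)$.
\item If $p_i$ is below $\ell_u$, then all the segments cross $L$ below $\ell_u$, so $H(i)<H(u)$.
\item If $p_i$ is on $\ell_u$, then no segment rises above $\ell_u$ and $p_ip_{t(u)}$ lies on it, so $H(i)=H(u)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:bridge}
With error-free subroutines, Algorithm~\ref{alg:bridge} returns the consecutive elements $u^*\le m<v^*$ of $V$. For each integer $r\ge1$, it takes more than $r$ rounds with probability at most $n/2^r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}, $u$ moves upward in a total order until it reaches the unique unbeaten index. Since $p_{u^*}p_{v^*}$ is an upper hull edge, no point of $S$ is above its line, and all points of $S$ on that line belong to the edge. Hence $t(u^*)=v^*$ and nothing beats $u^*$. So the algorithm returns $(u^*,v^*)$.

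Let $N_r$ be the number of indices that beat $u$ in round $r$, with $N_r=0$ once the algorithm has stopped. If $N_r=k>0$, then the next $u$ is uniform among the top $k$ indices of the order, so $N_{r+1}$ is uniform in $\{0,\dots,k-1\}$. Thus $\mathbb E[N_{r+1}]\le\mathbb E[N_r]/2$. As $N_1\le n-1$ and, for the midpoint $m$ used by \Chain, even $N_1\le m-a\le n/2$, we get $\mathbb E[N_r]\le n/2^r$ for that choice of $m$, which is the only one we consider. Round $r+1$ takes place only if $N_r\ge1$, and Markov's inequality gives the bound.
\end{proof}

We can now prove the main theorem of~\cite{FGI}.

\begin{theorem}\label{thm:main}
Let $S$ be a lexicographically sorted set of $n$ points in the plane whose convex hull has $h$ vertices. With high probability, a quantum algorithm lists these vertices in clockwise order in $O(\sqrt{nh}\log^2n)=\tilde O(\sqrt{nh})$ time, without knowing $h$.
\end{theorem}

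\begin{proof}
Run $\Chain(0,n-1)$ to obtain the upper hull, and run it again with ``above'' and ``below'' exchanged, and slopes minimized, to obtain the lower hull. Output the first list, followed by the interior of the second in reverse.

Suppose first that the subroutines are error-free. By Lemmas~\ref{lem:chain} and~\ref{lem:bridge}, the output is correct and there are fewer than $2n$ calls to \Bridge. Let $r=\lceil\log_2(4n^{c+2})\rceil$. Except with probability $2n\cdot n/2^r\le n^{-c}/2$, every call ends within $r$ rounds. In that case there are at most $4nr$ searches, and by Theorem~\ref{thm:tools} and Lemma~\ref{lem:chain} the total time is
\[
\sum_{\text{calls }\Bridge(a,m,b)}O\bigl(r\sqrt{b-a}\,\log(1/\delta)\bigr)
=O\bigl(r\sqrt{nh}\,\log(1/\delta)\bigr).
\]
Now take $\delta=n^{-c}/(8nr)$, so that $r$ and $\log(1/\delta)$ are both $O(\log n)$. The actual run can be coupled with an error-free run so that they agree until a search errs. One of the first $4nr$ searches errs with probability at most $4nr\delta=n^{-c}/2$. Hence correctness and the time bound both hold with probability at least $1-n^{-c}$.

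It remains to allow equal $x$-coordinates. The algorithm needs the coordinates only for orientation tests. For $u<v$, a point $q$ is above the line $p_up_v$ exactly when $p_u,p_v,q$ make a left turn, and for $j,k>u$, the slope of $p_up_j$ exceeds that of $p_up_k$ exactly when $p_j$ is above the line $p_up_k$. Implement the algorithm with these tests. For small enough $\varepsilon>0$, the shear $(x,y)\mapsto(x+\varepsilon y,y)$ makes the $x$-coordinates of a lexicographically sorted set strictly increasing, and it preserves orientations, hull vertices, and their clockwise order. So the algorithm behaves on $S$ exactly as on the sheared set, where we have shown it to be correct. The shear itself is never computed.
\end{proof}

\section{Discussion}

The algorithm of~\cite{FGI} was designed to avoid recursion. The recursion here causes no quantum overhead, since every search is measured before the next begins and only a classical stack of $O(\log n)$ indices is kept between searches. Sortedness is what makes each subproblem a range of indices, so our proof does not replace the batching that~\cite{DSV,ER} use for unsorted input. One logarithmic factor in Theorem~\ref{thm:main} comes from the rounds of \Bridge\ and the other from error reduction. It would be interesting to know whether an equally simple algorithm achieves $O(\sqrt{nh})$ queries with bounded error.

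\end{document}
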